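\documentclass[leqno,10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[totalheight=24cm,totalwidth=17cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}\def\HH{{\mathbb H}}
\def\cM{{\mathcal M}}\def\cO{{\mathcal O}}\def\cR{{\mathcal R}}\def\cN{{\mathcal N}}
\def\kA{{\mathfrak A}}\def\kL{{\mathfrak L}}\def\ks{{\mathfrak s}}
\def\kv{{\mathfrak v}}\def\ka{{\mathfrak a}}\def\kg{{\mathfrak g}}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}\def\sg{\sigma}
\def\bY{{\mathbf Y}}

\title{Differential transcendence at a natural boundary\\
Quantum modular forms and $q$-dependency}
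\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two classification results. The first concerns linear functional equations, of any rank and with arbitrary meromorphic coefficients, attached to a non-elementary semigroup of conformal maps. A differentially algebraic solution extends across the limit set, unless the maps are M\"obius transformations in a suitable coordinate and the system reduces to an explicit normal form. The second concerns holomorphic quantum modular forms of any rank, for any lattice of $PSL_2(\R)$. Those which satisfy an algebraic differential equation are linear combinations of automorphic integrals with polynomial periods, with coefficients that are meromorphic across the real line. In particular, a quantum modular $q$-series with a divergent asymptotic expansion at one root of unity is hypertranscendental.
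\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\subsection*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The Jacobi theta function satisfies the heat equation, and modular forms satisfy algebraic differential equations of order three (see \cite{Mah69} for a discussion of the order). This paper is about the converse problem: which $q$-series satisfy an algebraic differential equation with respect to $q$?

L.~Di Vizio and C.~Hardouin studied this problem in \cite{DVH12}, with quantum invariants and modular forms in mind. They apply the parameterized Galois theory of \cite{HS08} to systems $Y(qx)=A(x)Y(x)$, read the heat equation on the Galois group of the theta function, and settle the rank one case. The variable $x$ is essential to their method. For a series in $q$ alone, such as a Lambert series, a mock theta function or a $q$-series attached to a knot, no $q$-difference equation is left.

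Many of these series satisfy functional equations of another kind. If $q=e^{2\pi i\tau}$, they are entries of vectors such that
$$
y(\ga\tau)=W_\ga(\tau)\,y(\tau),\qquad \ga\in\Gamma,
$$
where $\Gamma$ is a lattice of $PSL_2(\R)$ and $W_\ga$, unlike $y$, is piecewise analytic on the real line. These are the holomorphic quantum modular forms of D.~Zagier and S.~Garoufalidis (see \cite{Zag10,GZ23} and Definition \ref{defn:qmf}). We obtain the following results about them:
\begin{itemize}
\item
near all but finitely many real points, a differentially algebraic quantum modular form is a linear combination of the entries of one automorphic integral with polynomial periods, with coefficients that are meromorphic at the point (see Theorem \ref{thm:qmf});
\item
conversely, automorphic integrals are differentially algebraic over the automorphic functions (see Proposition \ref{prop:converse});
\item
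a quantum modular form with divergent asymptotic expansions at infinitely many cusps is hypertranscendental, and one cusp is enough for a $q$-series (see Corollary \ref{cor:cusp}).
\end{itemize}
Automorphic integrals include vector-valued modular forms of any complex weight, quasimodular forms and Eichler integrals. We make no assumption on the rank, on the Galois group, on the growth of $y$, or on the nature of the functions $W_\ga$.

We deduce these results from a local statement which does not involve modular forms (see Theorem \ref{thm:local}). It classifies the systems $y\circ\ga=W_\ga y$ having a differentially algebraic solution, where $\ga$ runs over any semigroup of conformal maps containing two contractions with different fixed points.

The closest earlier result is the theorem of B.~Adamczewski, T.~Dreyfus and C.~Hardouin \cite{ADH21}. It says that a power series solution of a linear shift, $q$-difference or Mahler equation with rational coefficients is rational or hypertranscendental. Equations of order one attached to a rational map are treated in \cite{BB95,DVFM23}. In all these works there is one operator and the coefficients are rational. Here the operators commute neither with each other nor with the derivation, and the coefficients are arbitrary meromorphic functions.

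The criteria of \cite{HS08,DVH12} show that, when the parameterized Galois group is small, the difference system is compatible with a differential system. We reach a similar conclusion without constructing a Galois group. We regard the differential equation satisfied by $y$ as a geometric structure, of which the functional equations are symmetries. We prove that its infinitesimal symmetries form a finite-dimensional Lie algebra which is transitive on the base, and the normal form follows from the theorems of Lie and Levi. The passage from a discrete set of symmetries to infinitesimal ones is an adaptation of the idea of M.~Gromov's open-dense theorem \cite{Gro88}. It is also close to the use of Malgrange's groupoid \cite{Mal01} by G.~Casale \cite{Cas06}. We give a direct proof and use no result from these three papers.

\subsection*{Breviary of differential algebra}

For a domain $U\subset\C$, we denote by $\cO(U)$ the ring of holomorphic functions on $U$ and by $\cM(U)$ its field of fractions, with the derivation $\partial=d/dt$. We write $\cM(U)\{Y\}$ for the ring of differential polynomials in a column $Y$ of $n$ indeterminates. The \emph{dimension} of a prime ideal of this ring is the transcendence degree of the quotient over $\cM(U)$. Two prime ideals of the same finite dimension are equal as soon as one contains the other. A function is \emph{hypertranscendental} over a differential field if it is not differentially algebraic over it.

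Let $L/F$ be an extension of differential fields of characteristic zero. We use the following standard facts (see \cite{Kol73}).
\begin{enumerate}
\item[(B1)] Finitely many elements that are differentially algebraic over $F$ generate, together with their derivatives, a finitely generated field extension of $F$.
\item[(B2)] The field $F$ and the constants of $L$ are linearly disjoint over the constants of $F$.
\item[(B3)] Derivations of $L/F$ which commute with $\partial$ and are linearly independent over the constants of $L$ are linearly independent over $L$. To see this, apply $[\partial,\cdot\,]$ to a shortest relation having one coefficient equal to $1$.
\end{enumerate}

An \emph{operator} on $U$ is an expression $X=a\partial+B$, with $a\in\cM(U)$ and $B\in M_n(\cM(U))$. Its \emph{symbol} is the vector field $a\partial$. A \emph{transformation} is a pair $g=(\ga,W)$, where $\ga:U\to U'$ is biholomorphic and $W\in GL_n(\cM(U))$. It acts on vector functions $w$, on differential polynomials $P$ and on operators $X$ by
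\begin{equation}\label{eq:actions}
g_*w=(Ww)\circ\ga^{-1},\qquad
P^g(w)=P(g_*w)\circ\ga,\qquad
g^*X=W^{-1}\Bigl(\frac{a\circ\ga}{\ga'}\,\partial+B\circ\ga\Bigr)W.
\end{equation}
We have $g_*\bigl((g^*X)w\bigr)=X(g_*w)$. The map $P\mapsto P^g$ is a ring isomorphism from $\cM(U')\{Y\}$ to $\cM(U)\{Y\}$, which preserves differential ideals and dimensions.

\section{Linear functional equations over a conformal semigroup}

\subsection{Weights and automorphy factors}

We first describe the normal forms.

\begin{defn}
A \emph{weight} is a pair $(H,N)$ of matrices in $M_n(\C)$ such that $[H,N]=N$.
\end{defn}

The condition means that the operators
\begin{equation}\label{eq:sl2}
X_0=\partial,\qquad X_1=t\partial+H,\qquad X_2=t^2\partial+2tH+N
\end{equation}
span a Lie algebra $\ks$, which the symbol maps isomorphically onto $\langle\partial,t\partial,t^2\partial\rangle\cong\mathfrak{sl}_2$. It acts on meromorphic matrix functions by commutators. We denote by $\kA$ the set of matrix functions that belong to a finite-dimensional $\ks$-stable space.

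Let $\ga(t)=\frac{at+b}{ct+d}$, with $ad-bc=1$. On a simply connected domain where $ct+d\neq0$, we choose a branch of $\log(ct+d)$ and set
\begin{equation}\label{eq:J}
J_\ga(t)=(ct+d)^{2H}\exp\Bigl(\frac{cN}{ct+d}\Bigr).
\end{equation}

\begin{lemma}\label{lemma:weights}~
\begin{enumerate}
\item $\kA$ is a finite-dimensional subalgebra of $M_n(\C[t])$. Its group of units $\kA^\times$ consists of its elements with nonzero determinant.
\item The map $(\ga,J_\ga)^*$ preserves $\ks$ and $\kA$.
\item The set $J_\ga\kA^\times$ depends only on the M\"obius transformation $\ga$. If $P\in J_\ga\kA^\times$ and $\widetilde P\in J_\de\kA^\times$, then $(P\circ\de)\widetilde P\in J_{\ga\de}\kA^\times$ and $(P\circ\ga^{-1})^{-1}\in J_{\ga^{-1}}\kA^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Leibniz rule, $\kA$ is an algebra. It is a direct sum of finite-dimensional simple $\mathfrak{sl}_2$-modules. On each of them $X_0$, which acts as $d/dt$, is nilpotent. Hence the elements of $\kA$ are polynomial. The kernel of $d/dt$ has dimension $n^2$, so there are at most $n^2$ summands. In a finite-dimensional algebra, an element which is not a zero divisor is a unit. This proves 1.

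Changing the branch of the logarithm or the sign of the matrix of $\ga$ multiplies $J_\ga$ by a power of $e^{2\pi iH}$. This constant matrix commutes with $H$ and $N$, hence with $\ks$, and so belongs to $\kA^\times$.

By analytic continuation, it is enough to prove 2 for $\ga$ close to the identity. Such a $\ga$ is the product of an upper triangular and a lower unipotent matrix, and $J_\ga$ is the corresponding product of factors. If $c=0$, the stability of $\ks$ follows from \eqref{eq:actions} and $d^{-2H}Nd^{2H}=d^{-2}N$. If $\ga(t)=t/(ct+1)$, differentiation with respect to $c$ shows that $w\mapsto J_\ga^{-1}(w\circ\ga)$ is the flow of $X_2$ at time $-c$, so it normalizes $\ks$. The stability of $\kA$ follows from that of $\ks$.

By 2, the transformations $(\ga\de,J_{\ga\de})$ and $(\ga\de,(J_\ga\circ\de)J_\de)$ both preserve $\ks$. They act in the same way on symbols, hence on $\ks$. So their matrices differ by a right factor that commutes with $\ks$, and this factor lies in $\kA^\times$. Together with 2, this gives 3.
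\end{proof}

\subsection{Classification of the differentially algebraic solutions}

Let $D\subset\C$ be a bounded simply connected domain, let $\Omega\subset D$ be a subdomain, and let $k=\cM(D)$, regarded as a subfield of $\cM(\Omega)$. We consider a semigroup $S$ of injective holomorphic maps $D\to D$ which send $\Omega$ into itself.

We say that $\ga\in S$ is a \emph{contraction} if $\ga(D)$ is relatively compact in $D$. By the Schwarz lemma, it then has a unique fixed point, and its iterates converge to this point uniformly on $D$.

\medskip
\emph{Throughout this section, we assume that $S$ is non-elementary, i.e.\ that it contains two contractions $\al,\be$ with different fixed points.}
\medskip

Typically, $\Omega$ is a half-disc or the complement of a Cantor set. We study the vectors $y\in\cM(\Omega)^n$ such that
\begin{equation}\label{eq:sys}
y\circ\ga=W_\ga\,y,\quad\hbox{with }W_\ga\in GL_n(k),\quad\hbox{for all }\ga\in S.
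\end{equation}

\begin{thm}\label{thm:local}
Suppose that the entries of a solution $y$ of \eqref{eq:sys} are linearly independent and differentially algebraic over $k$. Then either $n=1$ and $y\in k$, or the following holds. There exist an injective holomorphic coordinate $t$ on $D$, in which all the elements of $S$ are M\"obius transformations, and $\Phi\in GL_n(k)$, such that $z=\Phi y$ satisfies a system $z\circ\ga=P_\ga z$ of one of two types:
\begin{enumerate}
\item[(a)] There is a weight $(H,N)$ such that $P_\ga\in J_\ga\kA^\times$ for all $\ga\in S$. In this case, $t$ can be replaced by any M\"obius function of $t$ which is holomorphic on $D$, after a change of $\Phi$.
\item[(b)] All the elements of $S$ are affine in $t$, and the matrices $P_\ga^{-1}P_\ga'$ are polynomials in $t$ of bounded degree.
\end{enumerate}
\end{thm}

The proof occupies \S\S\ref{subsec:ideal}--\ref{subsec:normal}. The theorem applies to a single entry of an arbitrary solution of \eqref{eq:sys}, in the following way. Let $V$ be the $k$-span of the entries. Since $W_\ga$ is invertible, composition with $\ga$ sends a basis of $V$ to a generating family of $V$, hence to a basis. So it preserves linear independence. The differentially algebraic elements of $V$ form a subspace which is stable under $S$, and any basis of this subspace satisfies the assumptions of the theorem. In particular:

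\begin{cor}\label{cor:nonmoebius}
Suppose that there is no coordinate on $D$ in which $S$ consists of M\"obius transformations. Then each entry of a solution of \eqref{eq:sys} is either meromorphic on $D$ or hypertranscendental over $\cM(D)$.
\end{cor}

\begin{rmk}
The assumption of the corollary can be tested on multipliers. A M\"obius contraction of multiplier $\lambda$ has trace $\pm(\lambda^{1/2}+\lambda^{-1/2})$, and in $SL_2$ one has $\operatorname{tr}(\al^2\be)+\operatorname{tr}\be=\operatorname{tr}\al\operatorname{tr}(\al\be)$. It is enough that this identity fails for all choices of signs.

Theorem \ref{thm:local} is false for the semigroup generated by one contraction. The theta function on a punctured disc is a counterexample: its factor $W_\ga$ has a zero or a pole at the fixed point, which no $\Phi$ can remove.
\end{rmk}

\subsection{The ideal of differential relations}\label{subsec:ideal}

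We assume from now on the hypotheses of Theorem \ref{thm:local}. By a discrete set we mean a subset of $D$ with no accumulation point in $D$.

\begin{lemma}\label{lemma:avoid}
For any discrete set $\Sigma$, there exists $\ga\in S$ such that $\ga(D)\cap\Sigma=\varnothing$.
\end{lemma}

\begin{proof}
Let $p$ be the fixed point of $\be$. The points $\al^m(p)$ are distinct and converge in $D$, so one of them is not in $\Sigma$. We take $\ga=\al^m\be^l$, with $l$ large.
\end{proof}

Let $I\subset k\{Y\}$ be the ideal of the differential relations satisfied by $y$. Let $K$ be the field of fractions of $k\{Y\}/I$ and $d$ its transcendence degree over $k$, which is finite by (B1). For a domain $U\subset D$, we denote by $I_U$ the ideal generated by $I$ in $\cM(U)\{Y\}$. We write $\ga_*$, $P^\ga$ and $\ga^*$ for the actions \eqref{eq:actions} of $(\ga,W_\ga)$.

\begin{prop}\label{prop:ideal}
The field $k$ is algebraically closed in $K$. Each $I_U$ is prime of dimension $d$, and $P\mapsto P^\ga$ maps $I_{\ga(D)}$ onto $I$, for all $\ga\in S$.
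\end{prop}

\begin{proof}
Let $k_1$ be the algebraic closure of $k$ in $K$, and $m=[k_1:k]$. Fix $\ga\in S$ and set $F=\cM(\ga(D))$. Let $I'\subset F\{Y\}$ be the ideal of relations of the restriction of $y$ to $\ga(\Omega)$. This restriction is $\ga_*y$, so $P\mapsto P^\ga$ maps $I'$ onto $I$. Hence $I'$ is prime of dimension $d$, and the algebraic closure of $F$ in the field of fractions of $F\{Y\}/I'$ has degree $m$ over $F$.

Write $k_1\otimes_kF$ as a product of fields $F_i$. The extension $K/k_1$ is regular, so $K\otimes_kF$ is the product of the domains $K\otimes_{k_1}F_i$. These correspond to the minimal primes over $I_{\ga(D)}$. Each of these primes has dimension $d$, and the algebraic closure of $F$ in the corresponding field is $F_i$. Since $I'\supset I_{\ga(D)}$ has dimension $d$, it is one of them. Thus $[F_i:F]=m$ for some $i$.

Consider the minimal polynomial of a primitive element of $k_1/k$. By Lemma \ref{lemma:avoid}, we can choose $\ga$ so that $\ga(D)$ contains no pole of its coefficients and no zero of its discriminant. As $\ga(D)$ is simply connected, the polynomial splits over $F$. So $m=1$.

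Therefore $K/k$ is regular, and every $I_U$ is prime of dimension $d$. It follows that $I'=I_{\ga(D)}$ for every $\ga$.
\end{proof}

We can now form the differential field
$$
L_U=\operatorname{Frac}\bigl(\cM(U)\otimes_kK^{\otimes(n+1)}\bigr).
$$
It is generated over $\cM(U)$ by $n+1$ independent copies $y_{[0]},\dots,y_{[n]}$ of $y$. Let $\bY$ be the matrix with columns $y_{[1]},\dots,y_{[n]}$.

\begin{lemma}\label{lemma:frame}
The matrix $\bY$ is invertible. If the vector $c=\bY^{-1}y_{[0]}$ satisfies $c'=0$, then $n=1$ and $y\in k$.
\end{lemma}

\begin{proof}
By linear disjointness, the entries of one copy remain linearly independent over the field generated by the other copies. So for $j<n$, a nonzero linear form over that field which vanishes at $y_{[1]},\dots,y_{[j]}$ does not vanish at $y_{[j+1]}$. Hence $\det\bY\neq0$.

If $c'=0$, then $y_{[0]}'=\bY'\bY^{-1}y_{[0]}$. By linear disjointness again, $y'=By$ for some $B\in M_n(k)$. Choose $\ga$ such that $B$ is holomorphic on the simply connected domain $\ga(D)$. Then $y$ extends holomorphically from $\ga(\Omega)$ to $\ga(D)$, and $y=W_\ga^{-1}(y\circ\ga)\in k^n$. Since its entries are linearly independent over $k$, we have $n=1$.
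\end{proof}

\emph{From now on we exclude this case. After renumbering the copies, the first entry $c_1$ of $c$ satisfies $c_1'\neq0$.} Thus $n+1$ generic solutions of $I$ provide a frame $\bY$ and a coordinate $c_1$.

\subsection{Infinitesimal symmetries}

For an operator $X$ on $U$, let $\de_X$ be the $\cM(U)$-linear derivation of $\cM(U)\{Y\}$ which commutes with $\partial$ and sends $Y$ to $XY$. In other words, $(\de_XP)(w)$ is the derivative of $P(w+\varepsilon Xw)$ at $\varepsilon=0$.

\begin{defn}
We denote by $\kL(U)$ the set of operators $X$ on $U$ such that $\de_X(I_U)\subset I_U$.
\end{defn}

This is a complex Lie algebra, since $[\de_X,\de_{\widetilde X}]=\de_{[\widetilde X,X]}$. By Proposition \ref{prop:ideal}, the map $\ga^*$ is an isomorphism from $\kL(\ga(D))$ to $\kL(D)$.

\begin{prop}\label{prop:finite}
We have $\dim_\C\kL(U)\leq(n+1)d$. Moreover, there is a discrete set $\Sigma$ such that the elements of any $\kL(U)$ continue holomorphically, as infinitesimal symmetries, along all paths in $D\smallsetminus\Sigma$.
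\end{prop}

\begin{proof}
Each $X\in\kL(U)$ induces a derivation of $L_U/\cM(U)$ which commutes with $\partial$. Let $a_i\partial+B_i$ be $\C$-linearly independent elements of $\kL(U)$. Suppose that the corresponding derivations satisfy a linear relation whose coefficients $\lambda_i$ are constants of $L_U$. Set $a=\sum\lambda_ia_i$ and $B=\sum\lambda_iB_i$. Then
$$
a\bY'+B\bY=0\quad\hbox{and}\quad a(\bY c)'+B\bY c=0.
$$
Hence $a\bY c'=0$, so that $a=0$ and then $B=0$. By (B2), all the $\lambda_i$ vanish. By (B3), the derivations are linearly independent over $L_U$, so their number is at most the transcendence degree $(n+1)d$.

Fix a $k$-basis of $k\{Y\}/I$. It is also an $\cM(U)$-basis of $\cM(U)\{Y\}/I_U$. For $P\in I$ and $X=a\partial+B$, the coordinates of $\de_XP$ in this basis are linear forms in $a$, $B$ and their derivatives, with coefficients in $k$. So $\kL(U)$ is the space of solutions in $\cM(U)$ of a finitely generated $k[\partial]$-module which does not depend on $U$. Such a module is the direct sum of a free module and a module of finite dimension over $k$. The bound above shows that the free part is zero. The system is therefore equivalent to a first order linear system over $k$. We take for $\Sigma$ the set of poles of its matrix and of the coefficients expressing $a$ and $B$ in terms of its unknowns.
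\end{proof}

\subsection{Integrability}

The next proposition is the main step of the proof.

\begin{prop}\label{prop:transitive}
For some domain $U\subset D$, the algebra $\kL(U)$ contains an operator with nonzero symbol.
\end{prop}

\begin{proof}
\emph{Step 1. A manifold of solutions.}
Choose a transcendence basis $u=(u_1,\dots,u_d)$ of $K/k$ among the entries of $y$ and their derivatives. Choose a differential polynomial $v$ in $y$, with coefficients in $\cO(D)$, such that $K=k(u,v)$. Let $Q$ be its minimal polynomial over $k(u)$. By clearing finitely many denominators, we find a nonzero $s\in\cO(D)[u]$ such that $Q$ has coefficients in $\cO(D)[u,1/s]$, and such that the ring
$$
\cR=\cO(D)[u,v,1/s]\subset K
$$
is stable under $\partial$ and contains the entries of $y$ and the inverse of $\partial Q/\partial v$.

The conditions $s\neq0$ and $Q=0$ define a complex manifold $Z\subset D\times\C^{d+1}$, whose projection to $D\times\C^d$ is a local isomorphism. The derivation of $\cR$ defines a holomorphic vector field on $Z$ which lifts $d/dt$. Its integral curves identify the fiber $Z_x$ over $x\in D$ with the set of holomorphic germs at $x$ of solutions of $I$ for which $s$ does not vanish at $x$. The Taylor coefficients of such a germ are the values of elements of $\cR$.

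Since $I_U$ is prime of dimension $d$, an element $P\notin I_U$ of $\cM(U)\{Y\}$ divides a nonzero element of $\cM(U)[u]$ in $\cM(U)\otimes_{\cO(D)}\cR$. Therefore:
\begin{equation}\label{eq:dense}
\hbox{if $P\notin I_U$, then $P$ vanishes on no nonempty open subset of $Z$ above $U$.}
\end{equation}
For the same reason, a nonzero element of $L_U$ vanishes on no nonempty open subset of the $(n+1)$-fold fiber product of $Z$ above $U$.

Let $Z^+$ be the dense open subset of this fiber product over $D$ where $\det\bY$ and $c_1'$ do not vanish. Let $\cR^+$ be the corresponding localization of the tensor power of $\cR$ over $\cO(D)$. It is a finitely generated $\cO(D)$-algebra. A point $\xi\in Z^+_x$ is a tuple of $n+1$ germs of solutions at $x$. It determines a germ of frame $\bY_\xi$ and a germ of coordinate $c_{1,\xi}$.

\smallskip
\emph{Step 2. Comparison of two tuples.}
By Baire's theorem, we can fix $\zeta\in Z^+$, above a point $p$ which is not fixed by $\al$, with the following property: for all $m\geq1$, the matrix $W_{\al^m}$ is holomorphic and invertible at $p$, and the tuple $\al^m_*\zeta$ belongs to $Z^+$. Indeed, let $\ga=\al^m$. The map $\ga_*$ sends solutions of $I$ to solutions of $I$, by Proposition \ref{prop:ideal}. It replaces $\bY$ by $(W_\ga\bY)\circ\ga^{-1}$ and $c$ by $c\circ\ga^{-1}$. So we only have to avoid the zeros of $s^\ga$ on each of the $n+1$ solutions. These are nowhere dense, because $s^\ga\notin I$.

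For $\xi\in Z_x^+$, define a biholomorphic germ $\psi_\xi:(\C,x)\to(\C,p)$ by
$$
c_{1,\zeta}\circ\psi_\xi-c_{1,\zeta}(p)=c_{1,\xi}-c_{1,\xi}(x).
$$
For a germ of vector function $w$ at $p$, set
$$
T_\xi w=\bY_\xi\cdot\bigl((\bY_\zeta^{-1}w)\circ\psi_\xi\bigr).
$$
If $\xi=\ga_*\zeta$ with $\ga=\al^m$, then $\psi_\xi=\ga^{-1}$ and $T_\xi=\ga_*$.

Fix $w\in Z_p$, and $P\in I$ with holomorphic coefficients. The Taylor coefficients of $P(T_\xi w)$ at $x$ are polynomials in the Taylor coefficients at $x$ of $\bY_\xi$, of $c_{1,\xi}$ and of the coefficients of $P$. As functions of $\xi$, they are therefore given by elements of $\cR^+$. Let $\ka$ be the ideal generated by all these elements, as $w$ and $P$ vary. The zeros of $\ka$ in $Z^+$ are the points $\xi$ such that $T_\xi$ sends every element of $Z_p$ to a solution of $I$.

\smallskip
\emph{Step 3. A one-parameter family.}
The ideal $\ka$ vanishes at all the points $\al^m_*\zeta$. They lie above the distinct points $\al^m(p)$, which accumulate in $D$. Hence $\ka\cap\cO(D)=0$, and $\ka$ generates a proper ideal of the finitely generated $k$-algebra $k\otimes_{\cO(D)}\cR^+$.

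By the Nullstellensatz, $\ka$ has a zero in a finite extension of $k$. This extension embeds over $k$ into the field of meromorphic functions on a small disc. After shrinking the disc, we get a holomorphic section $x\mapsto\xi(x)$ of $Z^+$ on which $\ka$ vanishes identically.

Let $x_0$ be a point of this disc. Integral curves depend holomorphically on their initial point, so
$$
(T_{\xi(x)}w)(t)=M(x,t)\,w(\psi(x,t)),
$$
where $M$ and $\psi$ are holomorphic near $(x_0,x_0)$, the matrix $M$ is invertible, $\partial_t\psi\neq0$ and $\psi(x,x)=p$. Differentiation at $x=x_0$ gives
\begin{equation}\label{eq:X}
\partial_x(T_{\xi(x)}w)=X(T_{\xi(x_0)}w),\qquad
X=a\partial+(\partial_xM-a\,\partial_tM)M^{-1},\qquad a=\frac{\partial_x\psi}{\partial_t\psi}.
\end{equation}
The operator $X$ does not depend on $w$. Since $\psi(x,x)$ is constant, we have $a(x_0)=-1$.

\smallskip
\emph{Step 4. The operator $X$ is a symmetry.}
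We have $T_{\xi(x_0)}=g_*$, for a transformation $g$ from a neighborhood $U_1$ of $p$ to a neighborhood $U$ of $x_0$. The integral curves through $Z_p$ fill an open subset of $Z$. By \eqref{eq:dense}, an element of $\cM(U_1)\{Y\}$ which vanishes on all the germs $w\in Z_p$ belongs to $I_{U_1}$.

This applies to $P^g$, for $P\in I_U$. So $(I_U)^g\subset I_{U_1}$, and equality holds because both ideals are prime of dimension $d$.

Now let $P\in I$. Differentiating $P(T_{\xi(x)}w)=0$ with respect to $x$ and using \eqref{eq:X}, we get $(\de_XP)(g_*w)=0$ for all $w\in Z_p$. Hence $(\de_XP)^g\in I_{U_1}=(I_U)^g$, that is, $\de_XP\in I_U$. Thus $X\in\kL(U)$.
\end{proof}

\subsection{Reduction to the normal form}\label{subsec:normal}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Set $\kL=\kL(D)$. For $\ga\in S$, restriction to $\ga(D)$ followed by $\ga^*$ is an injective endomorphism of $\kL$. By Proposition \ref{prop:finite} it is an automorphism, which we also denote by $\ga^*$.

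Choose $\ga$ such that $\ga(D)$ avoids the set $\Sigma$ of Proposition \ref{prop:finite}. The operator of Proposition \ref{prop:transitive} can be continued to an element of $\kL(\ga(D))$. Applying $\ga^*$, we see that $\kL$ contains an operator with nonzero symbol.

Replacing $y$ by $\Phi y$, with $\Phi\in GL_n(k)$, replaces $\kL$ by $\Phi\kL\Phi^{-1}$. We make several such changes, and we denote by $P_\ga$ the matrices of the resulting system. First we choose $\ga$ such that, on $\ga(D)$, all the elements of $\kL$ are holomorphic and one of them has a symbol without zeros. We take $\Phi=W_\ga$. Since $\kL=\ga^*\kL$, formula \eqref{eq:actions} shows that the new algebra has these two properties on the whole of $D$.

The symbols form a finite-dimensional Lie algebra $\kv$ of holomorphic vector fields without common zero, which is preserved by $S$. By Lie's classification (see \cite[Chapter 2]{Olv95}), there is a coordinate $t$ near the fixed point of $\al$ in which $\kv$ is one of
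$$
\langle\partial\rangle,\qquad\langle\partial,t\partial\rangle,\qquad\langle\partial,t\partial,t^2\partial\rangle.
$$
Replacing $t$ by $t\circ\al^m$, with $m$ large, we can assume that $t$ is an injective holomorphic coordinate on $D$. In the first two cases, the elements of $S$ preserve the line $\C\partial$, so they are affine. In the third case they preserve $\mathfrak{sl}_2$, so they are M\"obius transformations. In that case, $\kv$ has the same form in any M\"obius function of $t$.

\smallskip
\emph{Suppose that $\dim\kv\leq2$.}
Write $\al(t)=\lambda t+\mu$, with $0<|\lambda|<1$. The symbol $\partial$ is an eigenvector of $\al^*$ with eigenvalue $\lambda^{-1}$. We lift it to an element $X_0$ of the corresponding generalized eigenspace of $\kL$. The map $\operatorname{ad}X_0$ sends the generalized eigenspace of eigenvalue $\nu$ into that of eigenvalue $\nu/\lambda$. Hence it is nilpotent.

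Since $D$ is simply connected, a holomorphic change $\Phi$ reduces $X_0$ to $\partial$. Then $\operatorname{ad}X_0$ differentiates the coefficients, so the elements of $\kL$ have polynomial coefficients of bounded degree. Finally, $\ga'$ is constant and
$$
\ga'\cdot\ga^*\partial=\partial+P_\ga^{-1}P_\ga'\in\kL.
$$
This is case (b).

\smallskip
\emph{Suppose that $\dim\kv=3$.}
By Levi's theorem, $\kL$ has a subalgebra $\ks$ which maps isomorphically onto $\kv$. Let $X_0,X_1,X_2$ be its elements with symbols $\partial,t\partial,t^2\partial$. As above, we can assume that $X_0=\partial$. The relations
$$
[X_0,X_1]=X_0,\qquad[X_0,X_2]=2X_1,\qquad[X_1,X_2]=X_2
$$
then say exactly that these operators have the form \eqref{eq:sl2}, for some weight $(H,N)$. The elements of $\kL$ with zero symbol form a finite-dimensional $\ks$-module, so they belong to $\kA$.

Let $\ga\in S$ and $R=J_\ga^{-1}P_\ga$. By Lemma \ref{lemma:weights}, we have $R^{-1}\ks R=\ga^*\ks\subset\kL$. For $X\in\ks$, the operator
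$$
R^{-1}[X,R]=R^{-1}XR-X
$$
therefore belongs to $\kL$ and has zero symbol. Hence $[X,R]\in R\kA$. By the Leibniz rule, the finite-dimensional space $R\kA$ is stable under $\ks$. It contains $R$, so $R\in\kA$, and $R\in\kA^\times$ by Lemma \ref{lemma:weights}. This is case (a).
\end{proof}

\section{Quantum modular forms and $q$-dependency}

\subsection{Quantum modular forms and automorphic integrals}

Let $\Gamma$ be a lattice of $PSL_2(\R)$, acting on the upper half-plane $\HH$. For $x\in\R$, we denote by $\cM_x$ the field of germs of meromorphic functions at $x$. We regard $\cM_x$ and $\cM(\HH)$ as subfields of the field of germs of meromorphic functions on the upper half-discs centered at $x$.

\begin{defn}\label{defn:qmf}
A vector $y\in\cM(\HH)^n$ is \emph{quantum modular} if, for each $\ga\in\Gamma$ and all but finitely many $x\in\R$, there exists $W\in GL_n(\cM_x)$ such that
$$
y(\ga\tau)=W(\tau)\,y(\tau)\quad\hbox{for $\tau\in\HH$ close to $x$.}
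$$
If this relation holds and $\ga x\neq\infty$, we say that $\ga$ is \emph{regular} at $x$. A \emph{quantum modular form} is an entry of a quantum modular vector.
\end{defn}

\begin{rmk}
The condition is stable under products and inverses in $\Gamma$, so it is enough to check it on generators. Direct sums, tensor products and prolongations show that quantum modular forms constitute a differential algebra.

In the usual definition (see \cite[\S5.4]{GZ23}), the cocycle of a matrix $\ga\in SL_2(\Z)$ is required to extend across the half-line $cx+d>0$. Applying this to $\ga$ and $-\ga$ gives our condition, the weight factors being absorbed into $W$. The matrices obtained on the two half-lines need not be continuations of each other. The definition thus covers the matrix-valued forms of \cite{GZ23}. Taking $y=(f,1)$, it also covers the functions $f$ which are modular up to an analytic period function, as in \cite{LZ01,Zwe02,BC13}.
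\end{rmk}

\begin{defn}
An \emph{automorphic integral} is a vector $z\in\cM(\HH)^r$ such that $z\circ\ga=P_\ga z$ for all $\ga\in\Gamma$, where $P_{\ga\de}=(P_\ga\circ\de)P_\de$ and $P_\ga\in J_\ga\kA^\times$ for a fixed weight $(H,N)$.
\end{defn}

\begin{exa}
If $H$ is scalar and $N=0$, then $\kA=M_r(\C)$. We obtain the vector-valued automorphic forms of weight $2H$, with an arbitrary multiplier system. The Eisenstein series $E_2$ appears in $z=(E_2,1)$, with $H=\operatorname{diag}(1,0)$ and $N\neq0$. If $H=\operatorname{diag}(-m/2,0)$ and $N=0$, for an integer $m\geq0$, the upper right entry of an element of $\kA$ is any polynomial of degree at most $m$. This gives the Eichler integrals of weight $-m$, from which we borrow the name (see \cite{Kno74}).
\end{exa}

\subsection{Differentially algebraic quantum modular forms}

For a quantum modular vector $y$ and $x\in\R$, let $V_x$ be the $\cM_x$-span of the entries of $y$. Let $E_x\subset V_x$ be the subspace of the elements that are differentially algebraic over $\cM_x$.

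\begin{thm}\label{thm:qmf}
Let $y$ be a quantum modular vector. There exists an automorphic integral $z$, with $r\geq0$ entries, such that the entries of $z$ form an $\cM_x$-basis of $E_x$ for all but finitely many $x\in\R$.

In particular, if a quantum modular form $f$ satisfies an algebraic differential equation over $\C(\tau,e^{2\pi i\tau})$, then near all but finitely many $x\in\R$ we have
$$
f=\varphi_1z_1+\dots+\varphi_rz_r,\quad\hbox{with }\varphi_i\in\cM_x.
$$
\end{thm}

\begin{proof}
If $\ga$ is regular at $x$, composition with $\ga$ is a semilinear isomorphism from $V_{\ga x}$ to $V_x$, which maps $E_{\ga x}$ onto $E_x$. The action of $\Gamma$ on the circle $\R\cup\{\infty\}$ is minimal, so finitely many translates of any open interval cover it. Hence:
\begin{itemize}
\item[$(*)$] if a subset of $\R$ contains an open interval and is invariant under each $\ga\in\Gamma$ up to a finite set, then it is cofinite.
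\end{itemize}

\emph{Step 1. Choice of a disc.}
A linear relation at $x$ persists at the nearby points. So the set where $\dim V_x$ is minimal is open, and it is cofinite by $(*)$. On this set, a basis of $V_x$ remains a basis at the nearby points, and differential equations persist as well. Therefore the subset $G$ where $\dim E_x$ takes its maximal value $r$ on this set is also open and cofinite. We can assume that $r\geq1$.

Fix a finite symmetric generating set of $\Gamma$. The fixed points of the hyperbolic elements form infinitely many orbits. So we can choose a hyperbolic element $\al$ whose attracting fixed point $p$ has its orbit contained in $G$ and in the regular set of each generator. Then all the elements of $\Gamma$ are regular at $p$.

Let $w$ be a column whose entries form a basis of $E_p$. Since $\al$ fixes $p$, we have $w\circ\al=W_\al w$, with $W_\al\in GL_r(\cM_p)$. Let $D$ be a disc centered at $p$, and set $\Omega=D\cap\HH$ and $k=\cM(D)$. If $D$ is small enough, then:
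\begin{itemize}
\item $\al$ is a contraction of $D$ and $W_\al\in GL_r(k)$;
\item the entries of $w$ are meromorphic on $\Omega$ and differentially algebraic over $k$;
\item they form a basis of $E_x$ for every $x\in D\cap\R$.
\end{itemize}

\emph{Step 2. The semigroup.}
Let $S$ be the semigroup of the $\ga\in\Gamma$ such that $\ga(D)\subset D$ and $w\circ\ga=W_\ga w$ on $\Omega$, for some $W_\ga\in GL_r(k)$.

Let $g\in\Gamma$ with $gp\in D$. Since $w$ is a basis of $E_{gp}$, we have $w\circ g=Ww$ near $p$, for some $W\in GL_r(\cM_p)$. For $m$ large, it follows that $g\al^m$ is a contraction in $S$. Choosing $gp\neq p$, we obtain a contraction $\be\in S$ which does not fix $p$. So $S$ is non-elementary.

The elements $\al$ and $\be$ have no common fixed point on the Riemann sphere. Otherwise, being hyperbolic elements of a discrete group, they would share both fixed points, and $\al$ would have two fixed points in $D$.

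We claim that the group $\Gamma'$ generated by $S$ is $\Gamma$. By the above, $\Gamma'$ contains all the $g$ such that $gp$ belongs to the interval $D_\R=D\cap\R$. If $gD_\R$ meets $hD_\R$, their intersection contains a point $\ell p$, with $\ell\in\Gamma$. Then $g^{-1}\ell$ and $h^{-1}\ell$ lie in $\Gamma'$, so $g\Gamma'=h\Gamma'$. The open sets $g\Gamma'D_\R$, for the different cosets $g\Gamma'$, are therefore disjoint. They cover the circle, which is connected, so there is only one coset.

\smallskip
\emph{Step 3. Construction of $z$.}
We apply Theorem \ref{thm:local} to $w$. If $r=1$ and $w\in k$, we take $z=1$.

Otherwise, $\al$ is a M\"obius transformation in both coordinates $t$ and $\tau$. The Schwarzian derivative $\rho$ of $t$ with respect to $\tau$ is holomorphic on $D$ and satisfies $\rho=(\rho\circ\al^m)\,((\al^m)')^2$ for all $m$. Letting $m\to\infty$, we get $\rho=0$. So $t$ is a M\"obius function of $\tau$. Case (b) is excluded, since $\al$ and $\be$ have no common fixed point. We are in case (a), and we can take $t=\tau$.

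We obtain $z=\Phi w$ on $\Omega$, with $z\circ\ga=P_\ga z$ and $P_\ga\in J_\ga\kA^\times$ for $\ga\in S$. The matrices $P_\ga$ continue holomorphically to $\HH$. The formula $z=P_{\al^m}^{-1}(z\circ\al^m)$ extends $z$ meromorphically to the increasing union of the domains $\al^{-m}(\Omega)$, which is $\HH$. The functional equations persist on $\HH$.

Since $S$ generates $\Gamma$, Lemma \ref{lemma:weights} gives, for every $\ga\in\Gamma$, a matrix $P_\ga\in J_\ga\kA^\times$ with $z\circ\ga=P_\ga z$. It is unique, because the entries of $z$ are linearly independent over $\C[\tau]\subset k$. So the cocycle relation holds, and $z$ is an automorphic integral.

In both cases, the entries of $z$ form a basis of $E_x$ for $x\in D_\R$. The set of the $x$ with this property is invariant under each $\ga\in\Gamma$ up to a finite set. It is cofinite by $(*)$.
\end{proof}

\begin{rmk}
The theorem applies to every differential polynomial in quantum modular forms, since such a polynomial is again quantum modular. In rank one it says the following: if $f$ is differentially algebraic and all the quotients $f(\ga\tau)/f(\tau)$ are meromorphic at all but finitely many real points, then $f$ is an automorphic form of some complex weight, up to a factor with the same property. We do not determine here the differential relations that may hold among several hypertranscendental forms.
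\end{rmk}

\subsection{Differential equations of automorphic integrals}

Let $C_\Gamma$ be the field of $\Gamma$-invariant meromorphic functions on $\HH$. It plays the role that the field of elliptic functions has for $q$-difference equations. The next proposition shows that the exceptions in Theorem \ref{thm:qmf} are the right ones.

\begin{prop}\label{prop:converse}
The entries of an automorphic integral are differentially algebraic over the differential field generated by $\tau$ and $C_\Gamma$. If $\Gamma$ is cocompact, they are differentially algebraic over $\C$.
\end{prop}

\begin{proof}
Let $z\neq0$ be an automorphic integral with cocycle $P_\ga$, and write $\ga^*$ for $(\ga,P_\ga)^*$. By Lemma \ref{lemma:weights}, this defines a linear action of $\Gamma$ on the finite-dimensional space of operators $\kg=\ks\oplus\kA$.

Consider the meromorphic maps $\xi:\HH\to\kg$ such that $\ga^*(\xi(\ga\tau))=\xi(\tau)$ for all $\ga$. They form a $C_\Gamma$-vector space of dimension $\dim\kg$, and their values span $\kg$ at a general point. Indeed, for torsion-free $\Gamma$ this is the existence of a meromorphic frame of a vector bundle on a Riemann surface. The general case follows by Galois descent from a torsion-free normal subgroup of finite index.

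This space is stable under $d/dh$, for any nonconstant $h\in C_\Gamma$. So the coordinates of each $\xi$ satisfy linear differential equations in $d/dh$ over $C_\Gamma$.

Choose $\xi$ so that the operator $\nabla$ defined by $(\nabla w)(\tau)=(\xi(\tau)w)(\tau)$ has nonzero symbol. By \eqref{eq:actions}, it preserves the space of meromorphic solutions of $w\circ\ga=P_\ga w$. This space has dimension at most $r$ over $C_\Gamma$. So $z,\nabla z,\dots,\nabla^rz$ are linearly dependent over $C_\Gamma$. Such a relation expresses a derivative of the vector $z$ linearly in terms of its lower derivatives, with coefficients in the differential field generated by $\tau$, $C_\Gamma$ and the coordinates of $\xi$. This proves the first assertion.

If $\Gamma$ is cocompact, $C_\Gamma$ has transcendence degree one. It contains the quotient of the Schwarzian derivative of $h$ by $h'^2$, so each nonconstant $h\in C_\Gamma$ satisfies an algebraic differential equation over $\C$. The second assertion follows.
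\end{proof}

When $\Gamma$ has cusps, $C_\Gamma$ cannot be omitted from the statement. For instance, a hypertranscendental entire function of the modular invariant $j$ is itself hypertranscendental.

\subsection{Hypertranscendency and expansions at roots of unity}

We conclude with a criterion that does not require knowing the matrices $W$. Let $\widehat\cN$ be the ring of finite sums
$$
\sum_{s,l}\sg^s(\log\sg)^lF_{s,l}(1/\sg),\qquad s\in\C,\quad l\in\Z_{\geq0},
$$
where the $F_{s,l}$ are formal power series. Let $\cN\subset\widehat\cN$ be the subring obtained with convergent series.

Let $x\in\R$ be a cusp of $\Gamma$. Choose $\kappa\in PSL_2(\R)$ such that $\kappa(\infty)=x$ and $\kappa T\kappa^{-1}\in\Gamma$, where $T\sg=\sg+1$. We say that $f$ has a \emph{divergent expansion at $x$} if there are $v\in\C$ and $\hat f\in\widehat\cN\smallsetminus\cN$ such that
$$
e^{-v\sg}f(\kappa\sg)\sim\hat f(\sg)
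$$
to all orders, as $\sg\to\infty$ in some open sector of $\HH$.

\begin{lemma}\label{lemma:formal}
If $g\in\operatorname{Frac}\widehat\cN$ satisfies $g(\sg+1)=\lambda g(\sg)$ for some $\lambda\in\C$, then $g\in\C$.
\end{lemma}

\begin{proof}
Order $\C$ by the real part, and then by the imaginary part. We can expand $g$ as a Hahn series $\sum_sg_s(\log\sg)\sg^s$, with decreasing exponents and rational functions $g_s$. If $g\neq0$, its leading term gives $\lambda=1$. Then
$$
0=g(\sg+1)-g(\sg)=g'+g''/2+\cdots.
$$
Each differentiation lowers the leading exponent, so $g'=0$. This means that $sg_s+g_s'=0$ for all $s$. Since $g_s$ is rational, it vanishes for $s\neq0$ and is constant for $s=0$.
\end{proof}

\begin{cor}\label{cor:cusp}
Let $f$ be a quantum modular form. For all but finitely many cusps $x\in\R$, if $f$ has a divergent expansion at $x$, then $f$ is hypertranscendental over $\cM_x$.

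In particular, suppose that $\Gamma$ has finite index in $PSL_2(\Z)$ and that $f$ is a function of $q=e^{2\pi i\tau}$, with a divergent expansion at one rational point. Then $f$ satisfies no algebraic differential equation over $\C(q)$.
\end{cor}

\begin{proof}
The second assertion follows from the first one, by translating the cusp. Let $x$ be a cusp outside the exceptional set of Theorem \ref{thm:qmf}. Suppose that $f\in E_x$ is nonzero and has an expansion $e^{v\sg}\hat f$ at $x$. We must show that $\hat f\in\cN$.

Set $\tilde z=J_\kappa^{-1}(z\circ\kappa)$. By Lemma \ref{lemma:weights}, we have $\tilde z(\sg+m)\in\kA\,\tilde z(\sg)$ for all $m\in\Z$. The integer translates of $\tilde z$ therefore span a finite-dimensional complex vector space. So its entries are finite sums of functions $\sg^le^{b\sg}G(\sg)$, with $G$ meromorphic and $1$-periodic.

The entries of $J_\kappa$ belong to $\cN$, and so do the functions $\varphi\circ\kappa$, for $\varphi\in\cM_x$. Hence, for $\operatorname{Im}\sg$ large,
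$$
f(\kappa\sg)=\sum_{j=1}^me^{b_j\sg}\psi_j(\sg)G_j(\sg),
$$
where $\psi_j\in\cN$ and the $G_j$ are meromorphic and $1$-periodic. We choose such an expression with $m$ minimal. The functions $e^{b_j\sg}\psi_j$ are then linearly independent over the periodic meromorphic functions, so their Casorati determinant
$$
\Delta(\sg)=\det\bigl(e^{b_j(\sg+i)}\psi_j(\sg+i)\bigr)_{1\leq i,j\leq m}
$$
is nonzero. We have $\Delta=e^{b\sg}\de$, with $b=\sum b_j$ and $\de\in\cN$.

By Cramer's rule, $G_j=\Delta_j/\Delta$, where $\Delta_j$ is obtained by replacing the $j$-th column with the values $f(\kappa(\sg+i))$. In a smaller sector, $\Delta_j$ has an expansion $e^{(b-b_j+v)\sg}\hat\de_j$, with $\hat\de_j\in\widehat\cN$. Consider the identities
$$
\Delta_j(\sg+1)\Delta(\sg)=\Delta_j(\sg)\Delta(\sg+1),\qquad
f(\kappa\sg)\,\Delta=\sum_je^{b_j\sg}\psi_j\Delta_j.
$$
In each of them, all the terms have the same exponential factor. By uniqueness of asymptotic expansions, the elements $g_j=\hat\de_j/\de$ therefore satisfy
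$$
g_j(\sg+1)=e^{b_j-v}g_j(\sg),\qquad\hat f=\sum_jg_j\psi_j.
$$
By Lemma \ref{lemma:formal}, the $g_j$ are constants. So $\hat f\in\cN$.
\end{proof}

\begin{exa}
For $a\in\C$, consider the Lambert series
$$
f_a(\tau)=\sum_{n\geq1}\frac{n^aq^n}{1-q^n}.
$$
The function $f_a(\tau)-\tau^{-a-1}f_a(-1/\tau)$ extends holomorphically to $\C\smallsetminus(-\infty,0]$ (see \cite{LZ01} and \cite[Theorem 1]{BC13}). So the involution $\tau\mapsto-1/\tau$ is regular for the vector $(f_a,1)$ at all positive points, hence also at all negative points. Thus $f_a$ is quantum modular for $PSL_2(\Z)$.

Up to finitely many terms, its expansion at $0$ is (see \cite[\S3]{BC13})
$$
i\sum_{n}(-1)^n\frac{B_{2n}}{(2n)!}\,\zeta(1-2n-a)\,(2\pi\tau)^{2n-1}.
$$
By the functional equation of $\zeta$, this series diverges unless $\cos(\pi a/2)=0$. So $f_a$ is hypertranscendental unless $a$ is an odd integer. For odd $a$ it is, up to constants, an Eisenstein series or an Eichler integral of one, and it is differentially algebraic.
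\end{exa}

\begin{thebibliography}{DVFM23}

\bibitem[ADH21]{ADH21}
B.~Adamczewski, T.~Dreyfus, and C.~Hardouin.
Hypertranscendence and linear difference equations.
{\em Journal of the American Mathematical Society}, 34:475--503, 2021.

\bibitem[BB95]{BB95}
P.-G. Becker and W.~Bergweiler.
Hypertranscendency of conjugacies in complex dynamics.
{\em Mathematische Annalen}, 301:463--468, 1995.

\bibitem[BC13]{BC13}
S.~Bettin and B.~Conrey.
Period functions and cotangent sums.
{\em Algebra and Number Theory}, 7:215--242, 2013. arXiv:1111.0931.

\bibitem[Cas06]{Cas06}
G.~Casale.
Enveloppe galoisienne d'une application rationnelle de $\mathbb P^1$.
{\em Publicacions Matem\`atiques}, 50:191--202, 2006.

\bibitem[DVFM23]{DVFM23}
L.~Di~Vizio, G.~Fernandes, and M.~Mishna.
Inhomogeneous order 1 iterative functional equations with applications to combinatorics.
arXiv:2309.07680, 2023.

\bibitem[DVH12]{DVH12}
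L.~Di~Vizio and C.~Hardouin.
Descent for differential Galois theory of difference equations: confluence and $q$-dependence.
{\em Pacific Journal of Mathematics}, 256:79--104, 2012.

\bibitem[Gro88]{Gro88}
M.~Gromov.
Rigid transformations groups.
In {\em G\'eom\'etrie diff\'erentielle (Paris, 1986)}, volume~33 of {\em Travaux en Cours}, pages 65--139. Hermann, 1988.

\bibitem[GZ23]{GZ23}
S.~Garoufalidis and D.~Zagier.
Knots and their related $q$-series.
{\em SIGMA}, 19:082, 2023. arXiv:2304.09377.

\bibitem[HS08]{HS08}
C.~Hardouin and M.F. Singer.
Differential Galois theory of linear difference equations.
{\em Mathematische Annalen}, 342:333--377, 2008.

\bibitem[Kno74]{Kno74}
M.I. Knopp.
Some new results on the Eichler cohomology of automorphic forms.
{\em Bulletin of the American Mathematical Society}, 80:607--632, 1974.

\bibitem[Kol73]{Kol73}
E.R. Kolchin.
{\em Differential algebra and algebraic groups}.
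Academic Press, 1973.

\bibitem[LZ01]{LZ01}
J.~Lewis and D.~Zagier.
Period functions for Maass wave forms. I.
{\em Annals of Mathematics}, 153:191--258, 2001.

\bibitem[Mah69]{Mah69}
K.~Mahler.
On algebraic differential equations satisfied by automorphic functions.
{\em Journal of the Australian Mathematical Society}, 10:445--450, 1969.

\bibitem[Mal01]{Mal01}
B.~Malgrange.
Le groupo\"ide de Galois d'un feuilletage.
In {\em Essays on geometry and related topics}, volume~38 of {\em Monographies de L'Enseignement Math\'ematique}, pages 465--501, 2001.

\bibitem[Olv95]{Olv95}
P.J. Olver.
{\em Equivalence, invariants, and symmetry}.
Cambridge University Press, 1995.

\bibitem[Zag10]{Zag10}
D.~Zagier.
Quantum modular forms.
In {\em Quanta of maths}, volume~11 of {\em Clay Mathematics Proceedings}, pages 659--675. American Mathematical Society, 2010.

\bibitem[Zwe02]{Zwe02}
S.~Zwegers.
{\em Mock theta functions}.
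PhD thesis, Universiteit Utrecht, 2002.

\end{thebibliography}

\end{document}
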